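\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\sdim}{sdim}

\begin{document}

\title[Kostant homology for general parabolic subalgebras]
{Kostant homology of oscillator modules for general parabolic subalgebras and dual supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

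\begin{abstract}
We compute the Kostant homology of oscillator modules of the general linear and ortho-symplectic Lie superalgebras for parabolic subalgebras with any number of Levi blocks, of any superdimensions. The group in the Howe dual pair may be a supergroup ${\rm GL}(r|s)$ or ${\rm OSp}(r|2s)$. The homology is multiplicity free, and cup diagrams give its composition factors and their degrees. It need not be completely reducible, and we find its submodule lattice whenever the non-reductive blocks are general linear. For trivial coefficients the formulas cover every parabolic subalgebra of $\gl(m|n)$ and $\osp(m|2n)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Kostant's theorem \cite{Ko} describes the homology of the nilradical of any parabolic subalgebra of a reductive Lie algebra, with coefficients in a finite dimensional simple module. The answer is a multiplicity free module over the Levi subalgebra. For Lie superalgebras the known formulas are tied to special parabolic subalgebras. One obstacle is that a general Levi subalgebra does not act completely reducibly on the chain complex.

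Howe duality \cite{H} supplies a natural class of coefficients. A Lie superalgebra $\mf g$ and a classical group $G$ have commuting actions on a Fock space $\mc F$, and the multiplicity spaces of $G$ are the \emph{oscillator modules} of $\mf g$. Cheng, Kwon and Wang \cite[Theorem 5.7]{CKW} computed their homology for one maximal parabolic subalgebra, the one defined by the polarization of $\mc F$. Table 1 lists the situations studied here. Those of \cite{CKW} are Case I with $E$ purely even and Case III with $\dim T\le1$.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Case & $G$ & $\mf g$ & $\mc F$\\ \hline
I & ${\rm GL}(E)$ & $\gl(W^*\oplus V)$ & $S(V\otimes E\oplus W\otimes E^*)$\\ \hline
II & ${\rm OSp}(E)$ & $\osp(V^*\oplus V)$ & $\La(V\otimes E)$\\ \hline
III & ${\rm O}(d),{\rm Pin}(d),{\rm Sp}(d)$ & $\osp(V^*\oplus T\oplus V)$ & $\La((T_+\oplus V)\otimes\C^d)$\\ \hline
IV & $1$ & $\osp(V^*\oplus T\oplus V)$ & $\C$\\ \hline
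\end{tabular}

\smallskip
Table 1: Dual pairs and Fock spaces (see Section \ref{sec:pairs})
\end{center}

\subsection{}
Our main result, Theorem \ref{thm:main}, extends the theorem of \cite{CKW} in three ways.
\begin{enumerate}
\item The parabolic subalgebra may have any number of blocks, each of any superdimension. For ${\rm GL}(d)$, ${\rm O}(d)$ and ${\rm Pin}(d)$ this covers every parabolic subalgebra that acts locally finitely on the module. For ${\rm Sp}(d)$ one family is left out (Proposition \ref{prop:range}).
\item The group $G$ may be any supergroup ${\rm GL}(r|s)$ or ${\rm OSp}(r|2s)$. The oscillator modules are then the spaces $\Hom_G(P,\mc F)$, with $P$ indecomposable projective.
\item For trivial coefficients, every parabolic subalgebra of $\gl(m|n)$ and of $\osp(m|2n)$ is covered.
\end{enumerate}
In all cases the homology is multiplicity free, and we list its composition factors with their degrees. In Cases I--III we also determine all of its submodules.

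The proof rests on a factorization of the chain complex into complexes attached to single blocks. These are, up to duality, the Littlewood complexes of \cite{SSW} evaluated on superspaces, and the main work is to find their homology. For ${\rm GL}(r|s)$ we compare two spectral sequences, one made of Kac modules and one of their duals. For ${\rm OSp}(r|2s)$ we reduce to typical modules by tensoring with the natural module.

\subsection{}
Since \cite{CKW}, super duality \cite{CL,CLW} has expressed the homology of many more modules through Lie algebras, for certain parabolic subalgebras with at most one non-reductive block. In particular, it separates the two modules that \cite{CKW} treats together for ${\rm O}(2\ell)$. Coulembier \cite{Co} studied complete reducibility of the homology and its relation to BGG resolutions. Galban \cite{G} computed the first and second cohomology for the BBW parabolic subalgebras.

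The closest earlier work is by Kapranov and Pimenov \cite{KP}. They computed the cohomology with trivial coefficients for the parabolic subalgebras of $\gl(m|n)$ whose Levi subalgebra is purely even, and showed that it is multiplicity free. They asked whether this persists for other simple Lie superalgebras. Corollary \ref{cor:trivial} answers this for the ortho-symplectic series, and removes the evenness assumption.

Sam, Snowden and Weyman \cite{SSW} computed the homology of Littlewood complexes for the classical groups. The semisimple case $\osp(1|2n)$ is studied in \cite{SV}. Evaluating a polynomial functor on an even space is a device common to these papers and to super duality. The reduction to typical modules is modelled on the translation functor arguments of \cite{B,CD,GS}.

\subsection{}
Section \ref{sec:setup} introduces the modules, the parabolic subalgebras and the factorization. Sections \ref{sec:gl} and \ref{sec:osp} treat a single general linear and a single ortho-symplectic block. Section \ref{sec:main} contains the main theorem and its consequences.

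\subsection{Notations}
We work over $\C$. The functors $S$, $\La$ and the Schur functors $S_\la$ obey the sign rule. Modules are considered up to the parity change $\Pi$. We write $C(\mf a;M)$ for the Chevalley--Eilenberg chain complex, totalized if $M$ is itself a complex. The shift $[j]$ raises degrees by $j$. A graded module is \emph{multiplicity free} if each simple module is a composition factor at most once in the sum of all degrees.

The transpose of a partition $\la$ is $\la'$. Two partitions are \emph{neighbours} if they differ by one box. For $c\in\frac12\Z$ put
\[
X_c(\la)=\{\la_i-i+c\mid i\ge1\}\subset c+\Z .
\]
Its complement is $\{c+j-1-\la'_j\mid j\ge1\}$. Passing to a neighbour moves one element of $X_c(\la)$ by one step. An \emph{inversion} of $X=X_c(\la)$ is a pair $x<y$ in $c+\Z$ with $x\notin X$ and $y\in X$. There are $|\la|$ of them, and $\inv(X,\Omega)$ denotes the number with $x,y\in\Omega$.

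\section{Oscillator modules and Littlewood complexes}\label{sec:setup}

\subsection{The dual pairs}\label{sec:pairs}
In Table 1, $V$, $W$ and $E$ are arbitrary finite dimensional superspaces, except that $E$ carries a nondegenerate even supersymmetric form in Case II. In Case IV, $T$ is any superspace with such a form. In Case III, $d\ge0$, the space $T$ is purely even, and $T_+\subset T$ is maximal isotropic. This case has three types.
\begin{itemize}
\item[$D$:] $G={\rm O}(d)$, and $T$ is orthogonal of dimension $2p$.
\item[$B$:] $G={\rm Pin}(d)$ with $d$ even, $T$ is orthogonal of dimension $2p+1$, and $\mc F$ is to be tensored with the spin module of $G$.
\item[$C$:] $G={\rm Sp}(d)$, $T$ is symplectic of dimension $2p$, and the form on $V^*\oplus T\oplus V$ is skew-supersymmetric.
\end{itemize}
We have $\mf g=\mf u^+\oplus(\mf k\oplus\gl(V))\oplus\mf u$. In Case I, $\mf k=\gl(W)$ and $\mf u=V\otimes W$. Otherwise $\mf k$ is the Lie superalgebra of the form on $T$, with $T=0$ in Case II, and $\mf u=V\otimes T\oplus\La^2V$. In type $C$, $\La^2V$ is replaced by $S^2V$. The spaces $V\otimes W$, $\La^2V$ and $S^2V$ act on $\mc F$ through multiplication by the quadratic $G$-invariants. The actions of $\gl(V)$ and $\gl(W)$ differ from the natural ones by multiples of the supertrace. We omit these twists throughout.

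An \emph{oscillator module} is a $\mf g$-module $L=\Hom_G(P,\mc F)$, where $P$ is the projective cover of a finite dimensional simple $G$-module. If $G$ is an ordinary group, then $P$ is simple and we recover the modules of \cite{CKW}.

\subsection{Parabolic subalgebras}
A parabolic subalgebra is the sum $\mf q(h)$ of the nonnegative eigenspaces of ${\rm ad}\,h$, where $h\in\mf g$ is diagonal with real entries. We write $\mf l$ for the zero eigenspace and $\mf n$ for the sum of the negative ones.

For an ordered decomposition $V=V_1\oplus\dots\oplus V_t$ into superspaces put
\[
\mf n(V_\bullet)=\bigoplus_{i<j}V_j\otimes V_i^*\subset\gl(V).
\]
We call $\mf q(h)$ \emph{adapted} if $\mf n=\mf n(V_\bullet)\ltimes\mf u$ and $\mf l=\mf k\oplus\bigoplus_i\gl(V_i)$. In Case I we also allow a decomposition of $W$, so that $\mf n=(\mf n(V_\bullet)\oplus\mf n(W_\bullet))\ltimes\mf u$. Every parabolic subalgebra of $\gl(m|n)$ is adapted for Case I with $E=W=0$. Every parabolic subalgebra of $\osp(m|2n)$ is adapted for Case IV, with $T=\ker h$.

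\begin{prop}\label{prop:range}
Let $L\ne0$ be an oscillator module for ${\rm GL}(d)$, ${\rm O}(d)$ or ${\rm Pin}(d)$, $d\ge1$. If $\mf q(h)$ acts locally finitely on $L$, then, up to a one dimensional twist, $L$ has a realization in Case I or III for which $\mf q(h)$ is adapted. The same holds for ${\rm Sp}(d)$ if $h$ is negative on $V_{\bar1}$.
\end{prop}

\begin{proof}
The space $\mc F$ is free over the polynomial ring in the bosonic variables. Multiplication by a nonconstant polynomial is therefore locally finite on no nonzero submodule. In Case I, apply this to the root vectors in $V_{\bar0}\otimes W_{\bar0}$. It shows that all eigenvalues of $h$ on $V_{\bar0}$ are smaller than all those on $W_{\bar0}^*$. In types $B$ and $D$, the root vectors $v\wedge v$ with $v\in V_{\bar1}$ show that $h$ is negative on $V_{\bar1}$.

In Case I, choose a threshold between the two sets of eigenvalues, and let the new $V$ be the sum of the eigenspaces below it. In Case III, let the new $V$ be the sum of the negative eigenspaces, and let $T=\ker h$. Then $\mf q(h)$ is adapted. Only the polarization of the fermionic variables has changed. The Clifford algebra of an even dimensional space has a unique simple module, so $\mc F$ changes only by a one dimensional twist.
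\end{proof}

\subsection{Littlewood complexes}
Suppose that a complex is built from $V$ by tensor products and Schur functors, and that its differentials only permute the tensor factors $V$. By Schur--Weyl--Sergeev duality it has the form $\bigoplus_\la N^\la\otimes S_\la V$, where the complexes $N^\la$ do not depend on $V$. They can thus be computed by taking $V$ purely even, or purely odd, of large dimension. We refer to this as \emph{polynomiality}.

Define bounded complexes of finite dimensional modules by
\begin{align}
C(V\otimes E^*;S_\la(E\oplus V))&=\bigoplus_\mu K^{\la\mu}(E)\otimes S_\mu V,\label{eq:Kgl}\\
C(V\otimes E\oplus\La^2V;\C)&=\bigoplus_\la K^\la(E)\otimes S_\la V.\label{eq:Kosp}
\end{align}
In \eqref{eq:Kgl}, $V\otimes E^*\subset\gl(E\oplus V)$, and $K^{\la\mu}(E)$ is a complex of ${\rm GL}(E)$-modules. In \eqref{eq:Kosp}, $E$ is ortho-symplectic, $V\otimes E\oplus\La^2V\subset\osp(V^*\oplus E\oplus V)$, and $K^\la(E)$ is a complex of ${\rm OSp}(E)$-modules.

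\begin{lem}\label{lem:factor}
There are the following isomorphisms of complexes.
\begin{enumerate}
\item $C(\mf n(V_\bullet);S_\la V)\cong\bigoplus K^{\la^0\la^1}(V_1)\boxtimes\dots\boxtimes K^{\la^{t-1}\la^t}(V_t)$, summed over all sequences of partitions with $\la^0=\la$ and $\la^t=\emptyset$.
\item $C(E_2\otimes E_1^*;K^{\la\mu}(E_1\oplus E_2))\cong\bigoplus_\kappa K^{\la\kappa}(E_1)\boxtimes K^{\kappa\mu}(E_2)$.
\item If $E=U^*\oplus E_0\oplus U$ is ortho-symplectic and $U$ is isotropic, then
\[
C(U\otimes E_0\oplus\La^2U;K^\la(E))\cong\bigoplus_\kappa K^\kappa(E_0)\boxtimes K^{\kappa\la}(U).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For a semidirect product we have
\begin{equation}\label{eq:semi}
C(\mf a\ltimes\mf i;M)=C(\mf a;C(\mf i;M)).
\end{equation}
For (1), take $\mf i=(V_2\oplus\dots\oplus V_t)\otimes V_1^*$, apply \eqref{eq:Kgl}, and use induction on $t$. For (2), apply \eqref{eq:semi} to both sides of
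\[
(E_2\otimes E_1^*)\ltimes(V\otimes(E_1\oplus E_2)^*)=(V\otimes E_2^*)\ltimes((E_2\oplus V)\otimes E_1^*),
\]
with $M=S_\la(E_1\oplus E_2\oplus V)$, and compare the coefficients of $S_\mu V$. For (3), do the same with $M=\C$ and
\[
(U\otimes E_0\oplus\La^2U)\ltimes(V\otimes E\oplus\La^2V)
=(V\otimes U^*)\ltimes\big((U\oplus V)\otimes E_0\oplus\La^2(U\oplus V)\big).\qedhere
\]
\end{proof}

Let $M^\vee$ be the dual of a $\gl(E)$-module $M$ twisted by the Chevalley automorphism. It has the same composition factors as $M$.

\begin{lem}\label{lem:koszul}
In Case I, the coefficient of $S_\la V\otimes S_\mu W$ in $H_j(\mf u;\mc F)$ is $H_{|\mu|-j}(K^{\la\mu'}(E))^\vee$. In Case II, the coefficient of $S_\la V$ is $H_{|\la|-j}(K^\la(E))^*$.
\end{lem}

\begin{proof}
The cochain complex of $V^*\otimes E\oplus\La^2V^*$ is $\La(V\otimes E)\otimes\La(\La^2V)$. Its differential is the derivation that sends $\La^2V$ to the quadratic invariants. This is $C(\mf u;\mc F)$ in Case II. The part of degree $|\la|$ in $V$ with $j$ factors from $\La^2V$ has cochain degree $|\la|-j$.

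In Case I, the Cauchy formula gives
\[
\bigoplus_{\la,\mu}K^{\la\mu}(E)\otimes S_\la U\otimes S_\mu U'=C\big(U'\otimes E^*;S(U\otimes E)\otimes S(U\otimes U')\big).
\]
Take the graded dual, twist by the Chevalley automorphism of $\gl(E)$, and put $U^*=V$ and $U'^*=\Pi W$. The result is $S(W\otimes E^*)\otimes S(V\otimes E)\otimes\La(V\otimes W)$, with the derivation that sends $V\otimes W$ to the quadratic invariants. This is $C(\mf u;\mc F)$. Finally, $S_{\mu'}(\Pi W)=S_\mu W$, and the two homological degrees add up to the degree in $W$.
\end{proof}

\subsection{The classical groups}
Consider Case III. Put $c=1-\frac d2$, $\frac12-\frac d2$, $-\frac d2$ in types $D$, $B$, $C$ respectively. Let $\mc W$ be the Weyl group of infinite rank of that type. Its positive roots are $\pm\varepsilon_i-\varepsilon_j$ ($i<j$), together with $-\varepsilon_i$ in type $B$ and $-2\varepsilon_i$ in type $C$. Then $\rho=(c+\frac d2-i)_{i\ge1}$.

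The simple $G$-modules in $\mc F$ are labelled by partitions $\pi$, as in \cite[Section 2]{CKW}. For $V$ even of large dimension, the corresponding module $L$ is the finite dimensional simple module of highest weight $\sum_i(\pi'_i-\frac d2)\varepsilon_i$. Let $\mc W^0$ be the set of $w\in\mc W$ such that
\[
w\big((\pi'_i-i+c)_{i\ge1}\big)=(\tau_w+\rho_{\mf k};\,x_1,x_2,\dots),
\]
with $\tau_w$ a dominant weight of $\mf k$ and $x_1>x_2>\cdots$. Define $\la_w$ by $\{x_i\}=X_{c-p}(\la_w)$. The next statement is known \cite{CKW,CLW}.

\begin{prop}\label{prop:classical}
In Case III, $H_j(\mf u;L)\cong\bigoplus_{w\in\mc W^0,\ \ell(w)=j}L_{\mf k}(\tau_w)\boxtimes S_{\la_w}V$.
\end{prop}

\begin{proof}
For $V$ purely even this is Kostant's theorem. Polynomiality gives the general case.
\end{proof}

We record the case $d=p=0$. Let $E_0$ be even of dimension $0$ or $1$, and put $c_0=1$ or $\frac12$ accordingly. Call $X_0=X_{c_0}(\kappa)$ \emph{balanced} if it arises from $X_{c_0}(\emptyset)$ by changing the signs of finitely many elements. Then $K^\kappa(E_0)$ is acyclic unless $X_0$ is balanced. In that case its homology is one dimensional, in degree
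\begin{equation}\label{eq:length}
\sum_{x\in X_0,\ x>0}\lceil x\rceil .
\end{equation}

\section{Homology formulas for a general linear block}\label{sec:gl}

\subsection{Cup diagrams and Kac modules}
Let $E=\C^{r|s}$ and $\mf e=\gl(E)=\mf e_{-1}\oplus\mf e_0\oplus\mf e_1$, with $\mf e_{-1}=E_{\bar1}\otimes E_{\bar0}^*$. Fix $c$. To a dominant integral weight $\nu=(\nu_1,\dots,\nu_r|\nu_{\bar1},\dots,\nu_{\bar s})$ attach the sets
\[
A_\nu=\{\nu_i-i+c\},\qquad B_\nu=\{c-r+j-1-\nu_{\bar j}\},\qquad Z_\nu=A_\nu\cap B_\nu .
\]
This identifies the weights with the pairs of subsets of $c+\Z$ of sizes $r$ and $s$. The \emph{core} of $\nu$ is $(A_\nu\setminus B_\nu,B_\nu\setminus A_\nu)$.

Working from right to left, join each $z\in Z_\nu$ by a \emph{cup} to the nearest point on its right that is outside $A_\nu\cup B_\nu$ and is not yet used. The points that are neither in the core nor ends of cups are the \emph{rays}. They form a set $\Omega_\nu$, and no ray lies under a cup. For a cup $C=(z,z')$ of $\nu$, let $\nu^C$ be obtained by replacing $z$ by $z'$ in both $A_\nu$ and $B_\nu$.

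Let $L(\nu)$ and $L_0(\nu)$ be the simple modules of $\mf e$ and $\mf e_0$. Let $\Delta(\kappa)=\Ind_{\mf e_0+\mf e_1}^{\mf e}L_0(\kappa)$ be the Kac module, and let $\nabla(\kappa)=\Delta(\kappa)^\vee$. We use three known facts. For the first two see \cite{B,BS,MS}. The third follows from the identification of Kac modules with cell modules of arc algebras \cite{BS}, whose submodule lattices are given in \cite{BDHS}.
\begin{itemize}
\item[(K1)] $[\Delta(\kappa):L(\nu)]=1$ if $\kappa$ and $\nu$ have the same core and $Z_\kappa$ consists of one end of each cup of $\nu$. Otherwise it is $0$.
\item[(K2)] $\Ext^1(L(\nu),L(\sigma))\ne0$ only if $\sigma=\nu^C$ or $\nu=\sigma^C$ for some cup $C$.
\item[(K3)] If $L(\nu)$ and $L(\nu^C)$ both occur in $\Delta(\kappa)$, they form a nonsplit subquotient of length two. Its top is $L(\nu)$ if the left end of $C$ is in $Z_\kappa$, and is $L(\nu^C)$ otherwise.
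\end{itemize}

\subsection{Composition factors}
Given partitions $\la$ and $\mu$, put $X=X_c(\la)$ and $Y=X_{c-r+s}(\mu)$. We say that $\nu$ \emph{links $\la$ to $\mu$} if its core is $(X\setminus Y,Y\setminus X)$ and each of its cups has exactly one end in $X$. We then put
\[
j(\nu,\la)=\inv(X,\Omega_\nu)=\inv(Y,\Omega_\nu).
\]
These notions do not depend on $c$.

\begin{lem}\label{lem:pure}
\begin{enumerate}
\item If $s=0$, then $K^{\la\mu}(E)$ is acyclic unless $Y\subset X$. In that case its homology is $L(\nu)$ with $A_\nu=X\setminus Y$, in degree $\#\{(a,y)\in A_\nu\times Y\mid a<y\}$.
\item If $r=0$, then $K^{\la\mu}(E)$ is acyclic unless $X\subset Y$. In that case its homology is $L(\nu)$ with $B_\nu=Y\setminus X$, in degree $\#\{(x,b)\mid x\notin Y,\ b\in B_\nu,\ x<b\}$.
\end{enumerate}
\end{lem}

\begin{proof}
In \eqref{eq:Kgl}, take $V$ of the same parity as $E$. The claims are Kostant's theorem for a maximal parabolic subalgebra of $\gl(N)$, with highest weight $\la$ in (1) and $\la'$ in (2).
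\end{proof}

\begin{lem}\label{lem:ss}
Let $M$ be a bounded complex of finite dimensional ${\rm GL}(E)$-modules. There is a spectral sequence of $\mf e$-modules that converges to $H_*(M)$ and whose first page in total degree $k$ is $\Ind_{\mf e_0+\mf e_1}^{\mf e}H_k(\mf e_{-1};M)$. The same holds with $\mf e_1$ and $\mf e_{-1}$ interchanged.
\end{lem}

\begin{proof}
Put $\mf p=\mf e_0+\mf e_1$. The relative Koszul complex $\Ind_{\mf p}^{\mf e}(\La^\bullet(\mf e/\mf p)\otimes M)$ resolves $M$. Let $\xi\in\mf e_0$ be the projection onto $E_{\bar0}$. Filter $\La^\bullet(\mf e/\mf p)\otimes M$ by the $\mf p$-submodules on which the eigenvalues of $\xi$ are at least a given number, and induce.

One part of the differential moves an element of $\mf e_{-1}$ into $U(\mf e)$, and it strictly raises the filtration. The rest is the differential of $C(\mf e_{-1};M)$. So the associated graded complex is $\Ind_{\mf p}^{\mf e}C(\mf e_{-1};M)$, with $\mf e_1$ acting trivially on the inducing module. The filtration is finite in each degree, so the spectral sequence converges.
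\end{proof}

\begin{thm}\label{thm:gl}
We have $[H_k(K^{\la\mu}(E)):L(\nu)]=1$ if $\nu$ links $\la$ to $\mu$ and $k=|\mu|-j(\nu,\la)$. Otherwise the multiplicity is $0$.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:factor}(2) with $(E_1,E_2)=(E_{\bar0},E_{\bar1})$, and then Lemma \ref{lem:pure}. We find that $H_*(\mf e_{-1};K^{\la\mu}(E))$ is the sum of the $L_0(\kappa)$ for which $Y$ arises from $X$ by first deleting $A_\kappa$ and then adding $B_\kappa$. So the first page of the first spectral sequence in Lemma \ref{lem:ss} is
\begin{equation}\label{eq:page1}
\bigoplus\Delta(\kappa),\quad\text{over all $\kappa$ with core $(X\setminus Y,Y\setminus X)$ and $Z_\kappa\subset X$}.
\end{equation}
The summand $\Delta(\kappa)$ has degree
\begin{equation}\label{eq:degree}
\#\{(a,y)\in A_\kappa\times(X\setminus A_\kappa)\mid a<y\}+\#\{(x,b)\mid x\notin Y,\ b\in B_\kappa,\ x<b\}.
\end{equation}

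Now take $(E_1,E_2)=(E_{\bar1},E_{\bar0})$, so that $B_\kappa$ is added first and $A_\kappa$ is deleted afterwards. The corresponding summand of $H_*(\mf e_1;K^{\la\mu}(E))$ has highest weight $\kappa+(-s,\dots,-s|r,\dots,r)$. Inducing it from $\mf e_0+\mf e_{-1}$ gives $\nabla(\kappa)$. So the first page of the second spectral sequence is
\begin{equation}\label{eq:page2}
\bigoplus\nabla(\kappa),\quad\text{over all $\kappa$ with core $(X\setminus Y,Y\setminus X)$ and $Z_\kappa\cap X=\emptyset$}.
\end{equation}

By (K1), $L(\nu)$ occurs on these pages only if its core is $(X\setminus Y,Y\setminus X)$. It then occurs in \eqref{eq:page1} once for each way of choosing an end in $X$ from every cup. It occurs in \eqref{eq:page2} once for each way of choosing an end outside $X$ from every cup. If $\nu$ does not link $\la$ to $\mu$, one of these two numbers is zero, and $L(\nu)$ does not occur in the homology. If $\nu$ links $\la$ to $\mu$, then $L(\nu)$ occurs exactly once in \eqref{eq:page1}, so it survives.

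It remains to evaluate \eqref{eq:degree} when $Z_\kappa$ is the set of cup ends of $\nu$ that lie in $X$. Then $X\setminus A_\kappa=Y\cap\Omega_\nu$ and $B_\kappa=Y\setminus\Omega_\nu$. The second term therefore counts the inversions $(x,y)$ of $Y$ with $y\notin\Omega_\nu$. In the first term, replace each $a\in Z_\kappa$ by the other end of its cup, which lies on the same side of every ray. That term then counts the inversions of $Y$ with $y\in\Omega_\nu$ and $x\notin\Omega_\nu$. The sum is $|\mu|-\inv(Y,\Omega_\nu)$.
\end{proof}

\subsection{Submodules}
Suppose that $\nu$ and $\nu^C$ both link $\la$ to $\mu$. Draw an arrow $\nu\to\nu^C$ if the left end of $C$ lies in $X$, and an arrow $\nu^C\to\nu$ otherwise.

\begin{thm}\label{thm:lattice}
Taking composition factors is a bijection from the submodules of $H_*(K^{\la\mu}(E))$ onto the sets of linking weights that are closed under following arrows.
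\end{thm}

\begin{proof}
Write $\sigma\ge\sigma'$ if every submodule that has $L(\sigma)$ as a composition factor also has $L(\sigma')$. In a multiplicity free module this is a partial order, and the submodules correspond to its lower sets. Each covering relation gives a nonsplit subquotient of length two. By (K2), it is enough to show that $\sigma\ge\sigma'$ for each arrow $\sigma\to\sigma'$.

Let $\{\sigma,\sigma'\}=\{\nu,\nu^C\}$ and $C=(z,z')$. If $C$ lies under another cup, then $\nu$ and $\nu^C$ have the same set of cup ends. Otherwise the end $z$ is replaced by the first ray $z''$ to the right of $C$, and $(z',z'')$ is a cup of $\nu^C$. As both weights link $\la$ to $\mu$, we then have $z\in X$ if and only if $z''\in X$. Hence one of the following holds.
\begin{itemize}
\item The two weights have the same cup ends in $X$. They occur in the same summand $\Delta(\kappa)$ of \eqref{eq:page1}, and $z\in Z_\kappa$ if and only if $z\in X$.
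\item We have $z\in X$, and the two weights have the same cup ends outside $X$. They occur in the same summand $\nabla(\kappa)$ of \eqref{eq:page2}, and $z\notin Z_\kappa$.
\end{itemize}
In either case, (K3) shows that this summand has a nonsplit subquotient with top $L(\sigma)$ and socle $L(\sigma')$. Neither simple module occurs elsewhere on that page $\mc E^1$. So there is a map $f:P(\sigma')\to P(\sigma)$ of projective covers that induces an isomorphism $\Hom(P(\sigma),\mc E^1)\to\Hom(P(\sigma'),\mc E^1)$ of one dimensional spaces.

The functors $\Hom(P,-)$ are exact, so $f$ induces a morphism of spectral sequences. It is an isomorphism on the first page, and hence on the abutment. This says that $\sigma\ge\sigma'$.
\end{proof}

\begin{rem}\label{rem:example}
Let $E=\C^{1|1}$, $\la=\mu=(1)$ and $c=0$. The complex is the supertrace $E\otimes E^*\to\C$, and its homology is $\mf{sl}(1|1)$ in degree $1$. Here $X=\{0,-2,-3,\dots\}$. The linking weights have the cups $(-2,-1)$, $(-1,0)$ and $(0,1)$. Both arrows point to the middle weight, which is zero. In particular, the homology need not be completely reducible.
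\end{rem}

\section{Homology formulas for an ortho-symplectic block}\label{sec:osp}

\subsection{Dotted cup diagrams}
Let $E$ have dimension $2m|2n$ or $2m+1|2n$. Put $G={\rm OSp}(E)$, $\delta=\sdim E$ and $c=1-\frac\delta2$. The \emph{vertices} are the nonnegative elements of $c+\Z$.

A partition $\la$ labels the vertices through $X=X_c(\la)$. A vertex $x>0$ is labelled $\times$, $\circ$, $+$ or $-$ according as $X\cap\{x,-x\}$ is $\{x,-x\}$, $\emptyset$, $\{x\}$ or $\{-x\}$. If $0$ is a vertex, it is labelled $\circ$ when $0\notin X$. When $0\in X$ it receives a sign, which may be chosen freely. Almost all labels are $-$, and $\#\circ-\#\times=m-n$.

The symbols $\circ$ and $\times$ form the \emph{core}. Write $\la\sim\nu$ if the cores agree and the numbers of plus signs have the same parity. When $0$ carries a sign, the parities can always be made to agree, and we always choose the signs at $0$ so that they do.

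The diagram of $\nu$ is drawn as follows. Repeatedly join a $-$ to a $+$ on its right by a \emph{plain cup}, whenever all signs between them are already joined. The remaining signs read $+\cdots+--\cdots$. Join the remaining plus signs in consecutive pairs, from the left, by \emph{dotted cups}. All other signs are \emph{rays}. Only the first ray can be a $+$. Reversing the first sign of $\nu$ only exchanges plain and dotted on the cup that ends there, or reverses the sign of the first ray.

We say that $\la$ \emph{orients} $\nu$ if $\la\sim\nu$ and the signs of $\la$ are opposite at the ends of each plain cup of $\nu$ and equal at the ends of each dotted cup. We then put
\[
j(\nu,\la)=\sum_x\#\{\text{rays of $\nu$ to the left of }x\},
\]
where $x$ runs over the rays of $\nu$ at which $\la$ has a $+$. These notions do not depend on the choice of the sign at $0$. By parity, $j(\nu,\la)=0$ means that $\la$ and $\nu$ agree on all rays.

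\subsection{Projective modules}
Let $\mc D$ be Deligne's category for ${\rm O}_\delta$, with generator $\square$. Let $F$ be the tensor functor from $\mc D$ to $G$-modules with $F(\square)=E$. Identify the split Grothendieck ring of $\mc D$ with the ring of symmetric functions by $[S_\la\square]=s_\la$. Put
\[
\chi_\la=\sum_j(-1)^j\sum_\kappa s_{(\la/\kappa)'},
\]
where $\kappa$ runs over the constituents of $\La^j(\La^2)$. This is the universal orthogonal character of $\la'$ \cite{KT}, so $s_1\chi_\la$ is the sum of the $\chi_\mu$ over the neighbours $\mu$ of $\la$. By \eqref{eq:Kosp},
\begin{equation}\label{eq:euler}
F(\chi_\la)=\sum_j(-1)^j\,[H_{|\la|-j}(K^\la(E))].
\end{equation}
We use the following results of \cite{CH}, which build on \cite{CD,LZ}. Our labels are the transposes of the usual ones.
\begin{itemize}
\item[(D1)] The indecomposable objects $R(\nu)$ of $\mc D$ are labelled by partitions. The class $[R(\nu)]$ is the sum of the $\chi_\la$ such that $\la$ orients $\nu$ and $j(\nu,\la)=0$. All these $\la$ other than $\nu$ have $|\la|<|\nu|$. The dimension of a Hom space in $\mc D$ is the scalar product of the two classes, the $\chi_\la$ being orthonormal.
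\item[(D2)] The functor $F$ is full.
\item[(D3)] $FR(\nu)$ is nonzero and projective if and only if $\#\text{cups}+\#\circ=m$. Up to parity, each indecomposable projective $G$-module arises in this way from exactly one $\nu$.
\end{itemize}
For $\nu$ as in (D3), put $P(\nu)=FR(\nu)$ and let $L(\nu)$ be its top. The highest weight of $L(\nu)$ is given in \cite{HNS}. All simple $G$-modules are self-dual \cite{ES}.

\subsection{Tensoring with the natural module}
For a projective module $P$ put
\[
\Phi_P(\la)=\sum_j\dim\Hom_G\big(P,H_{|\la|-j}(K^\la(E))\big)\,\zeta^j .
\]
We abbreviate $\Phi_{P(\nu)}$ to $\Phi_\nu$. Also put
\[
q(\la)=\sum_i\big((\la_i-i+c)^2-(c-i)^2\big).
\]
This number depends only on the core of $\la$.

We shall use the Casselman--Osborne theorem, whose proof applies to superalgebras. It says that the centre of the enveloping algebra acts on nilradical homology through the Harish-Chandra homomorphism.

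\begin{lem}\label{lem:pieri}
\begin{enumerate}
\item If $\Phi_\nu(\la)\ne0$, then $q(\la)=q(\nu)$.
\item If $\Phi_P(\mu)\ne0$ for at most one neighbour $\mu$ of $\la$, then $\Phi_{P\otimes E}(\la)=\sum_\mu\Phi_P(\mu)$, summed over the neighbours of $\la$.
\item If $\Phi_\nu(\la)$ is a power of $\zeta$, then $\la\sim\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V$ be even of dimension $N$, let $\mathbb E=V^*\oplus E\oplus V$, and let $\mf u=V\otimes E\oplus\La^2V\subset\osp(\mathbb E)$. The coordinates of $\rho$ along $V$ are $c-1,\dots,c-N$. Suppose that the Casimir element of $\osp(\mathbb E)$ acts on a module $M$ by $\gamma$, and that $L'\boxtimes S_\la V$ is a composition factor of $H_*(\mf u;M)$. Then the Casimir element of $\osp(E)$ acts on $L'$ by $\gamma-q(\la)$.

(1) Taking $M=\C$, we get the eigenvalue $-q(\la)$ on each composition factor of $H_*(K^\la(E))$. By (D1) and \eqref{eq:euler}, each composition factor of $P(\nu)$ has the eigenvalue $-q(\nu)$.

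(2) Take $M=\mathbb E$, so that $\gamma=2N+\delta-1$. The filtration $V\subset E\oplus V\subset\mathbb E$ induces a filtration on the coefficient of $S_\la V$ in $C(\mf u;\mathbb E)$. Its subquotients are
\[
\bigoplus_{\mu=\la-\square}K^\mu(E),\qquad K^\la(E)\otimes E,\qquad\bigoplus_{\mu=\la+\square}K^\mu(E).
\]
They do not depend on $N$, whereas $\gamma$ grows with $N$. So this coefficient complex is acyclic for large $N$.

Apply the exact functor $\Hom_G(P,-)$. By hypothesis, one of the two outer subquotients becomes acyclic. A connecting map then identifies the homology of the middle one in degree $k$ with that of the first in degree $k-1$, or with that of the third in degree $k+1$. Both identifications preserve the exponent of $\zeta$. Since $E\cong E^*$, this proves (2).

(3) By (D1), $\chi_\la$ is an integral combination of the $[R(\tau)]$ with $\tau\sim\la$. If $\la\not\sim\nu$, then $\Hom_G(P(\nu),FR(\tau))=0$ for all these $\tau$, by (D1) and (D2). By \eqref{eq:euler}, $\Phi_\nu(\la)$ then vanishes at $\zeta=-1$.
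\end{proof}

\subsection{Composition factors}

\begin{thm}\label{thm:osp}
We have $[H_k(K^\la(E)):L(\nu)]=1$ if $\la$ orients $\nu$ and $k=|\la|-j(\nu,\la)$. Otherwise the multiplicity is $0$.
\end{thm}

\begin{proof}
We must show that $\Phi_\nu(\la)=\zeta^{j(\nu,\la)}$ if $\la$ orients $\nu$, and that $\Phi_\nu(\la)=0$ otherwise.

\smallskip
\emph{Step 1. Diagrams without cups.}
Let $\nu$ have no cups, so that it has $m$ symbols $\circ$ and $n$ symbols $\times$. Let $A$ be the set of negatives of the $\circ$ vertices, and let $B$ be the set of $\times$ vertices. Write $E=U^*\oplus E_0\oplus U$ with $\dim U=m|n$, and put $\mf a=U\otimes E_0\oplus\La^2U$.

Let $\eta$ be the weight of $\gl(U)$ with $(A_\eta,B_\eta)=(A,B)$, in the notation of Section \ref{sec:gl} with $c_0=c+m-n$ in place of $c$. Choose the Borel subalgebra of $\osp(E)$ whose negative part consists of $\mf a$ and the lower triangular matrices in $\gl(U)$. The coordinates of $\eta+\rho$ are then the elements of $A$ and of $-B$. These are nonpositive and pairwise distinct, and those from $-B$ are nonzero. So $\eta$ is the highest weight of a typical finite dimensional $\osp(E)$-module $L_\eta$. This module is projective and injective, and it is the only finite dimensional simple module with its central character \cite{Ka}.

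Let $L'$ be a finite dimensional simple $\osp(E)$-module. By the Casselman--Osborne theorem, the $\gl(U)$-module $L(\eta)$ can occur in $H_i(\mf a;L')$ only if $L'=L_\eta$. It then occurs once, for $i=0$, since $\eta$ is not a weight of $\La^i\mf a\otimes L_\eta$ for $i>0$. Hence
\[
[H_k(K^\la(E)):L_\eta]=[H_k(\mf a;K^\la(E)):L(\eta)].
\]
We compute the right side by Lemma \ref{lem:factor}(3), \eqref{eq:length} and Theorem \ref{thm:gl}. It vanishes unless there is a balanced set $X_0$ with $X_0\setminus X=A$ and $X\setminus X_0=B$, where $X=X_c(\la)$. Such a set exists precisely when $\la$ has the core of $\nu$, and it is unique. In that case the multiplicity is $1$, in the single degree $k$ with
\[
|\la|-k=\inv(X,\Omega)-\sum_x\lceil x\rceil .
\]
Here $\Omega$ is the complement of $A\cup B$, and $x$ runs over the positive vertices at which $\la$ has a $+$.

Assign each inversion within $\Omega$ to the larger of the absolute values of its two entries. This is always one of the vertices $x$ above. The inversions assigned to $x$ are $(-x,x)$ and one more for each $u\in\Omega$ with $|u|<x$. If $e(x)$ core symbols lie to the left of $x$, their number is $2x-e(x)$. Therefore
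\[
|\la|-k=\sum_x\big(\lfloor x\rfloor-e(x)\big),
\]
and $\lfloor x\rfloor-e(x)$ is the number of rays to the left of $x$.

It remains to pass from $\osp(E)$ to $G$. If $\la$ has the core of $\nu$, exactly one $G$-composition factor $L(\sigma)$ of $H_*(K^\la(E))$ contains $L_\eta$. It is typical, so it is projective and injective. Lemma \ref{lem:pieri}(3) gives $\sigma\sim\la$. By (D3), $\sigma$ has no cups. Each class under $\sim$ contains at most one diagram without cups, so $\sigma=\nu$ if and only if $\la\sim\nu$. Taking $\la=\nu$ shows that $L(\nu)$ contains $L_\eta$. So $L(\nu)$ cannot occur when $\la$ has a different core. This proves the theorem for $\nu$.

\smallskip
\emph{Step 2. Three moves.}
Consider the following moves $\nu\mapsto\bar\nu$.
\begin{itemize}
\item[(i)] If $x$ carries a core symbol and $x+1$ carries a sign, interchange the two labels.
\item[(ii)] If a plain cup joins $x$ and $x+1$, relabel these vertices $\circ$ and $\times$.
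\item[(iii)] If $\frac12$ is a vertex and carries a sign, reverse that sign.
\end{itemize}
In each case $\bar\nu$ is a neighbour of $\nu$, and $\#\text{cups}+\#\circ$ is unchanged.

These moves reduce any diagram to one without cups. Indeed, by (i) we can move the core to the right of all cups. If there is a plain cup, an innermost one joins adjacent vertices, and (ii) removes it. If all cups are dotted, the first one joins the first two vertices. It becomes plain by (iii), or by changing the choice of sign at $0$.

Each move has the following property.
\begin{itemize}
\item[$(*)$] A partition $\la$ with the core of $\nu$ has at most one neighbour $\bar\la$ with the core of $\bar\nu$. If $\la\sim\nu$, then $\la$ orients $\nu$ if and only if $\bar\la$ exists and orients $\bar\nu$. In that case $j(\nu,\la)=j(\bar\nu,\bar\la)$.
\end{itemize}
For (i) and (iii), $\bar\la$ is obtained by the same operation on labels. In (iii) the only ray that can change is the first, and it does not contribute to $j$. For (ii) with $x>0$, the neighbour exists exactly when $\la$ has opposite signs at $x$ and $x+1$. For (ii) with $x=0$ it always exists, and $\bar\la\sim\bar\nu$ exactly when these two signs are opposite. This verifies $(*)$.

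\smallskip
\emph{Step 3. Induction.}
Assume the theorem for $\bar\nu$. By (D1) and $(*)$, the terms $\chi_\la$ with $\la\sim\nu$ in $s_1[R(\bar\nu)]$ add up to $[R(\nu)]$. So $R(\nu)$ occurs once in $R(\bar\nu)\otimes\square$, and it is the only summand $R(\sigma)$ with $\sigma\sim\nu$. The image under $F$ of every summand is projective or zero.

Suppose that $\Phi_\nu(\la)\ne0$. By Lemma \ref{lem:pieri}(2), $\la$ has a neighbour $\mu$ with $\Phi_{\bar\nu}(\mu)\ne0$. Then $\mu$ has the core of $\bar\nu$. By Lemma \ref{lem:pieri}(1),
\[
q(\la)-q(\mu)=q(\nu)-q(\bar\nu).
\]
Moving an element from $x$ to $y=x\pm1$ changes $q$ by $y^2-x^2$. This number determines $|x|$ and $|y|$, and hence the change of core. So $\la$ has the core of $\nu$.

Now let $\la$ be any partition with the core of $\nu$. By $(*)$ and Lemma \ref{lem:pieri}(2),
\[
\Phi_{P(\bar\nu)\otimes E}(\la)=\Phi_{\bar\nu}(\bar\la),
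\]
which is read as $0$ if $\bar\la$ does not exist. This is zero or a power of $\zeta$. In the latter case it comes from a single summand $P(\sigma)$, and $\sigma\sim\la$ by Lemma \ref{lem:pieri}(3). Hence $\Phi_\nu(\la)$ equals $\Phi_{\bar\nu}(\bar\la)$ if $\la\sim\nu$, and is zero otherwise. By $(*)$, the theorem holds for $\nu$.
\end{proof}

\section{Kostant homology formulas for oscillator modules}\label{sec:main}

\subsection{The main theorem}
For a decomposition $V=V_1\oplus\dots\oplus V_t$ define the graded module
\[
\mc H(\la;V_\bullet)=\bigoplus_{\la=\la^0,\la^1,\dots,\la^t=\emptyset}
H_*(K^{\la^0\la^1}(V_1))\boxtimes\dots\boxtimes H_*(K^{\la^{t-1}\la^t}(V_t)).
\]
By Theorem \ref{thm:gl}, its composition factors are the modules $L(\nu^1)\boxtimes\dots\boxtimes L(\nu^t)$ for which $\nu^i$ links $\la^{i-1}$ to $\la^i$ for every $i$. Such a factor has degree
\[
\sum_{i=1}^t\big(|\la^i|-j(\nu^i,\la^{i-1})\big).
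\]

\begin{thm}\label{thm:main}
Let $L$ be the oscillator module attached to the simple $G$-module with label $\pi$. For every adapted parabolic subalgebra, $H_*(\mf n;L)$ is isomorphic as a graded $\mf l$-module to
\begin{align*}
&\bigoplus_{\pi\text{ links $\la$ to }\mu'}\mc H(\la;V_\bullet)\boxtimes\mc H(\mu;W_\bullet)\,[j(\pi,\la)]&&\text{in Case I},\\
&\bigoplus_{\la\text{ orients }\pi}\mc H(\la;V_\bullet)\,[j(\pi,\la)]&&\text{in Case II},\\
&\bigoplus_{w\in\mc W^0}L_{\mf k}(\tau_w)\boxtimes\mc H(\la_w;V_\bullet)\,[\ell(w)]&&\text{in Case III},\\
&\bigoplus_\la H_*(K^\la(T))\boxtimes\mc H(\la;V_\bullet)&&\text{in Case IV}.
\end{align*}
The composition factors of $H_*(K^\la(T))$ are given by Theorem \ref{thm:osp}. The homology is multiplicity free, where in Case IV we let ${\rm OSp}(T)$ act in place of $\mf k$.

In Cases I--III, the submodules correspond to the sets of composition factors that are closed under the arrows of Theorem \ref{thm:lattice}, taken in each tensor factor of each summand.
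\end{thm}

\begin{proof}
By polynomiality, $C(\mf u;L)=\bigoplus_\la N^\la\otimes S_\la V$ for certain complexes $N^\la$ of $\mf k$-modules. Suppose first that we are not in Case I. Then \eqref{eq:semi} gives
\[
C(\mf n;L)=\bigoplus_\la N^\la\boxtimes C(\mf n(V_\bullet);S_\la V).
\]
By Lemma \ref{lem:factor}(1) and the K\"unneth formula,
\[
H_*(\mf n;L)\cong\bigoplus_\la H_*(N^\la)\boxtimes\mc H(\la;V_\bullet).
\]
In Case I, the same argument applies with the coefficients $N^{\la\mu}$ of $S_\la V\otimes S_\mu W$.

In Cases I and II, the functor $\Hom_G(P,-)$ is exact and counts the multiplicity of the top of $P$. So $H_*(N^{\la\mu})$ and $H_*(N^\la)$ are given by Lemma \ref{lem:koszul} together with Theorems \ref{thm:gl} and \ref{thm:osp}. In Case III we use Proposition \ref{prop:classical}, and in Case IV the definition \eqref{eq:Kosp}. This proves the four formulas.

A weight $\nu$ links at most one partition to a given $\mu$, since $Y$ and the core of $\nu$ determine $X$. Starting from $\la^t=\emptyset$, the weights $\nu^t,\dots,\nu^1$ therefore determine $\la^{t-1},\dots,\la^0$. Hence $\bigoplus_\la\mc H(\la;V_\bullet)$ is multiplicity free. This settles multiplicity freeness in Cases I and II. In Case III, the pair $(\tau_w,\la_w)$ determines $w$, because the sequence $(\pi'_i-i+c)$ is regular. In Case IV we use Theorem \ref{thm:osp}.

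Finally, in a multiplicity free module each submodule is the sum of its intersections with the direct summands. In an outer tensor product, the smallest submodule with a given composition factor is the product of the smallest such submodules of the tensor factors. So the last assertion follows from Theorem \ref{thm:lattice}.
\end{proof}

\subsection{Consequences}
If all blocks are purely even or purely odd, no cups occur in $\mc H(\la;V_\bullet)$, and it is completely reducible. For Borel subalgebras, Lemma \ref{lem:pure} gives the following rule.

\begin{cor}\label{cor:borel}
Let every $V_i$ be one dimensional, and put $c_i=c-\sdim(V_1\oplus\dots\oplus V_i)$. Then $\mc H(\la;V_\bullet)$ has a basis of weight vectors with distinct weights, indexed by the sequences
\[
X_c(\la)=X_0,\ X_1,\ \dots,\ X_t=X_{c_t}(\emptyset)
\]
whose steps are as follows.
\begin{itemize}
\item If $V_i$ is even, $X_i$ arises by deleting an element $x$ from $X_{i-1}$. The $i$th coordinate of the weight is $x-c_{i-1}+1$, and the step has degree $\#\{y\in X_i\mid y>x\}$.
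\item If $V_i$ is odd, $X_i$ arises by adding an element $x$ to $X_{i-1}$. The $i$th coordinate of the weight is $c_{i-1}-x$, and the step has degree $\#\{y\notin X_i\mid y<x\}$.
\end{itemize}
The homological degree is the sum of the degrees of the steps.
\end{cor}

\begin{cor}\label{cor:trivial}
For every parabolic subalgebra of $\gl(m|n)$ or $\osp(m|2n)$, the homology $H_*(\mf n;\C)$ is multiplicity free, with the convention of Case IV for an ortho-symplectic block. If $\mf l$ is purely even, the homology is a multiplicity free sum of simple $\mf l$-modules. The same holds for cohomology.
\end{cor}

\begin{proof}
Use Case I with $E=W=0$, and Case IV. If $\mf l$ is purely even, then $T$ is purely even or purely odd. After changing parities if necessary, Case III with $d=0$ applies. Cohomology is the graded dual of homology.
\end{proof}

\begin{rem}
For an ordinary group $G$, undivided $V$ and $W$, and $\dim T\le1$, Theorem \ref{thm:main} reduces to \cite[Theorem 5.7]{CKW}, with the two ${\rm O}(2\ell)$ summands separated. For a supergroup, the oscillator modules need not be simple. For example, let $G={\rm GL}(1|1)$ and $\pi=0$. By Remark \ref{rem:example}, $H_0(\mf u;L)$ contains both $\C$ and $V\otimes W$.
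\end{rem}

\begin{rem}
Two questions remain open here. For a non-reductive ortho-symplectic block of $\mf l$, we have found the composition factors but not the submodule lattice. Also, for $G={\rm Sp}(d)$, local finiteness only forces the sum of any two eigenvalues of $h$ on $V_{\bar1}$ to be negative. The parabolic subalgebras for which one of these eigenvalues is nonnegative need not be adapted, and we do not treat them.
\end{rem}

\end{document}
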